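\documentclass[preprint,notoc]{JHEP3}
\usepackage{amsmath}

\def\tz{\widetilde Z}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\re{\mathop{\rm Re}}
\def\eps{\epsilon}

\title{Exact lower bounds on dark matter detection rates \\
for a well-tempered neutralino}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Scans of models with a well-tempered neutralino found a plateau near
$10^{-8}$~pb in the spin-independent scattering cross section. It has since
become clear that signs, phases and bino-wino cancellations can greatly reduce
this rate. We determine how far it can fall. Working at tree level with heavy
squarks, and without expanding in $m_Z$, we derive closed-form lower bounds on
the spin-independent and spin-dependent cross sections for arbitrary complex
$M_1$, $M_2$ and $\mu$. For a heavy neutralino with higgsino fraction $f$ and
decoupled extra Higgs bosons, the smallest possible spin-independent cross
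section tends to $3.7\times10^{-8}\,(1-\sin2\beta)f(1-f)$~pb. For any Higgs
boson masses, the $Z$ coupling obeys the sharp inequality
$|N_{13}|^2-|N_{14}|^2\ge f|\cos2\beta|(m_{\tz_2}-m_{\tz_1})/(m_{\tz_2}+m_{\tz_1})$.
A third bound covers higgsino-gaugino co-annihilation without any assumption on
the composition. For a 1~TeV neutralino that makes up the dark matter, with
$\tan\beta\ge10$ and decoupled extra Higgs bosons, the LZ limit excludes
$0.012\le f\le0.993$ at tree level, whatever the gaugino masses and phases.}

\begin{document}

\section{Introduction}

The lightest neutralino $\tz_1$ of the minimal supersymmetric standard model
(MSSM) has long been a leading candidate for cold dark matter, whose abundance
is now measured to be~\cite{planck}
\be
\Omega_{\rm CDM}h^2=0.120\pm0.001 .
\ee
Below a TeV, thermal freeze-out generally leaves too many binos and too few
higgsinos or winos. A suitable mixture, the well-tempered
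neutralino~\cite{adg}, gives the measured value. Baer, Mustafayev, Park and
Tata~\cite{bmpt} scanned several models of this kind. For mixed higgsino dark
matter they found that the spin-independent (SI) cross section levels off near
$10^{-8}$~pb at large $m_{\tz_1}$, and they proposed this value as an
experimental target.

Experiments have now passed that target by more than two orders of
magnitude~\cite{lz}. The plateau, however, is a property of the models that
were scanned. Elsewhere the amplitude can be suppressed by the relative signs
of the mass parameters~\cite{chpr,hksw}, by $CP$-violating
phases~\cite{ffo}, by a cancellation between bino and wino
admixtures~\cite{martin}, or by heavy Higgs boson exchange~\cite{hw}. The
surviving regions have been mapped numerically for many choices of
parameters~\cite{bbs,bos,pss,bpp,bbsen}, and the light $Z$- and $h$-resonance
regions have been studied in Ref.~\cite{bbc}.

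Several analytic results are close to our subject. Cohen, Phalen and
Pierce~\cite{cpp} studied the correlation between SI and spin-dependent (SD)
scattering. They gave the $Z$ coupling in limiting cases, together with
numerical upper bounds on it. Perelstein and Shakya~\cite{ps} obtained an
approximate minimum SI rate at fixed fine-tuning for a gaugino-like $\tz_1$
with real, positive mass parameters. Badziak, Olechowski and
Szczerbiak~\cite{bos} expressed the bino-higgsino eigenvector through its
eigenvalue, a device that we borrow, and showed that the 2016 data required
$\tan\beta$ below about 3 for a bino-dominated well-tempered $\tz_1$ with heavy
scalars. Martin~\cite{martin} used the LZ data to bound the gaugino masses and
mass splittings for a higgsino-like $\tz_1$, with real parameters and fixed
ratios $M_2/M_1$. He also observed, at leading order in $m_Z$, that an exact
bino-wino cancellation can occur for the heavier higgsino but not for the
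lighter one.

In this paper we develop that last observation into exact inequalities. The
only input is that $\tz_1$ is the {\it lightest} neutralino. For arbitrary
complex $M_1$, $M_2$ and $\mu$ we obtain
(1)~a sharp lower bound on the SD coupling in terms of the higgsino fraction
and the neutralino mass gap, Eq.~(\ref{eq:gap});
(2)~lower bounds on both couplings in terms of the higgsino fraction and
$m_{\tz_1}$, Eq.~(\ref{eq:floors}), which give the exact minimum of the SI
plateau, Eq.~(\ref{eq:asym}); and
(3)~a lower bound that applies when the higgsinos and a gaugino are both close
in mass to $\tz_1$, Eq.~(\ref{eq:window}).
Each bound also depends on $\tan\beta$. To our knowledge these inequalities are
new. They assume nothing about GUT scale boundary conditions or cosmological
history, so they hold in particular at points with the correct thermal relic
density.

\section{Minimum direct detection cross sections for a tempered neutralino}

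We first summarize the experimental situation. For masses well above 100~GeV,
the LZ limit~\cite{lz} is approximately~\cite{martin}
\be
\sigma_{\rm SI}<3\times10^{-11}\ {\rm pb}\times(m_{\tz_1}/1~{\rm TeV}) ,
\label{eq:lz}
\ee
assuming that $\tz_1$ makes up the local dark matter. The neutrino fog begins
about a factor of six lower. LZ has also reported one high-energy recoil
candidate~\cite{lzhigh}. We consider only elastic scattering, and use the data
only as upper limits.

Throughout we work at tree level, neglect squark exchange, and take
$\tan\beta>1$. We abbreviate
\be
m=m_{\tz_1}>0,\quad m_2=m_{\tz_2},\quad s=\sin2\beta,\quad c=-\cos2\beta>0,
\quad \eps=m_Zs_W .
\ee
With real Higgs vacuum expectation values, the neutralino mass matrix in the
basis $(\widetilde B,\widetilde W,\widetilde H_d,\widetilde H_u)$ is
\be
{\cal M}=\begin{pmatrix}
M_1&0&e_1c_\beta&-e_1s_\beta\\
0&M_2&e_2c_\beta&-e_2s_\beta\\
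e_1c_\beta&e_2c_\beta&0&-\mu\\
-e_1s_\beta&-e_2s_\beta&-\mu&0\end{pmatrix},
\qquad (e_1,e_2)=m_Z(-s_W,c_W).
\ee
Note that $e_1^2+e_2^2=m_Z^2$ and $e_i^2\ge\eps^2$. The lightest neutralino is
a unit vector $n=(n_1,n_2,n_d,n_u)$ with ${\cal M}n=m\,n^*$. Its entries are
the $N_{1j}^*$ of the usual mixing matrix. We define
\be
\zeta=e_1n_1+e_2n_2,\qquad \omega=c_\beta n_d-s_\beta n_u ,
\ee
\be
f=|n_d|^2+|n_u|^2,\qquad X=|n_d|^2-|n_u|^2,\qquad S=-2\re(\zeta\omega).
\ee
Thus $f$ is the higgsino fraction and $X$ fixes the axial $Z$ coupling. In the
decoupling limit, the scalar coupling to the light Higgs boson is
$(S/2v)\,h\overline{\tz}_1\tz_1$, with $v=246$~GeV. The pseudoscalar coupling
gives momentum-suppressed scattering, which we omit. For $m\gg m_N$, the
standard cross sections~\cite{jkg} are
\begin{align}
\sigma_{\rm SI}&=\frac{m_N^2}{\pi}\left(\frac{f_Nm_NS}{v^2m_h^2}\right)^2
\simeq9.6\times10^{-12}\ {\rm pb}\ \left(\frac{S}{\rm GeV}\right)^2,
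\label{eq:si}\\
\sigma^n_{\rm SD}&=\frac{3G_F^2m_N^2}{2\pi}
(\Delta u-\Delta d-\Delta s)_n^2\,X^2\simeq3.1\times10^{-2}\ {\rm pb}\ X^2 .
\label{eq:sd}
\end{align}
We use $f_N=0.30$, $m_h=125.1$~GeV, $|\Delta u-\Delta d-\Delta s|_n=1.18$ and
$s_W^2=0.231$, so that $\eps=43.8$~GeV. Eq.~(\ref{eq:sd}) holds for any Higgs
boson masses. Eq.~(\ref{eq:si}) assumes that the extra Higgs bosons are heavy,
a condition we relax in Sec.~\ref{sec:other}.

\subsection{Exact couplings and two sum rules}

Since $m$ is the smallest neutralino mass, the Hermitian matrix
$Q={\cal M}^\dagger{\cal M}-m^2$ is positive semidefinite, and $Qn=0$. For the
unit vector $t=(0,0,s_\beta,c_\beta)$ we have
${\cal M}t=-\mu(0,0,c_\beta,s_\beta)$, so
\be
\Delta\equiv|\mu|^2-m^2=t^\dagger Qt\ge0 .
\label{eq:Delta}
\ee
Equality would require $Qt=0$. But the gaugino entries of $Qt$ are
$\mu\,c\,e_i\neq0$, and hence $\Delta>0$.

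The four rows of ${\cal M}n=mn^*$ read
\begin{gather}
M_in_i+e_i\omega=m\,n_i^*\qquad(i=1,2),\label{eq:grow}\\
\zeta c_\beta-\mu n_u=m\,n_d^*,\qquad -\zeta s_\beta-\mu n_d=m\,n_u^* .
\end{gather}
Combining each of the last two equations with the conjugate of the other gives
\be
\Delta\,n_d^*=-(m\zeta c_\beta+\mu\zeta^*s_\beta),\qquad
\Delta\,n_u^*=m\zeta s_\beta+\mu\zeta^*c_\beta ,
\label{eq:hsol}
\ee
and therefore
\be
\Delta\,\omega^*=-(m\zeta+\mu s\,\zeta^*) .
\label{eq:omega}
\ee
We take $f>0$. Then $\zeta\ne0$, and so also $f<1$. Define a phase $\phi$ by
$\mu\zeta^*=|\mu|e^{i\phi}\zeta$, and set
\be
r=m+|\mu|s\cos\phi,\qquad D=\Delta+2mr=m^2+|\mu|^2+2m|\mu|s\cos\phi .
\ee
Eqs.~(\ref{eq:hsol}) and (\ref{eq:omega}) now give
\be
f=\frac{|\zeta|^2D}{\Delta^2},\qquad X=\frac{c|\zeta|^2}{\Delta},\qquad
S=\frac{2r|\zeta|^2}{\Delta},\qquad
\frac{|\omega|^2}{f}=\frac{\bigl|m+|\mu|se^{i\phi}\bigr|^2}{D}
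=1-\frac{|\mu|^2c^2}{D}.
\label{eq:exact}
\ee
For real parameters, $r=0$ is the familiar SI blind spot~\cite{chpr}. Since
$2m|\mu|\le m^2+|\mu|^2=2m^2+\Delta$, we have
\be
2(1-s)m^2\le D\le(1+s)(2m^2+\Delta)\le2(1+s)|\mu|^2 .
\label{eq:D}
\ee
The last of these bounds and the Cauchy--Schwarz inequality give, respectively,
\be
|\omega|^2\le\tfrac12(1+s)f,\qquad |\zeta|^2\le m_Z^2(1-f).
\label{eq:cs}
\ee

We will use two sum rules. With $d_i=|M_i|^2-m^2$, they are
\begin{align}
f\Delta&=|\zeta|^2+mS,\label{eq:sumH}\\
d_1|n_1|^2+d_2|n_2|^2&=m_Z^2|\omega|^2+mS .\label{eq:sumG}
\end{align}
The first follows from (\ref{eq:exact}). For the second, take the squared
modulus of $M_in_i=mn_i^*-e_i\omega$ and sum over $i$. It is convenient to
write the first in the form
\be
S=\frac{f\Delta}{m}\,(1-q),\qquad q\equiv\frac{X}{cf}=\frac{\Delta}{D}.
\label{eq:q}
\ee
In particular, at an SI blind spot $X=cf$ exactly, whatever the phases.

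\subsection{Mixed higgsino dark matter: fixed mass gap}

Our first result is that, for all complex $M_1$, $M_2$ and $\mu$,
\be
\boxed{\ f\,|\cos2\beta|\,\frac{m_2-m}{m_2+m}\ \le\ X\ \le\
f\,|\cos2\beta|\,\frac{m_2+m}{m_2-m}\ }
\label{eq:gap}
\ee
where the upper bound is void if $m_2=m$.

To prove it, note that $Q\ge(m_2^2-m^2)(1-nn^\dagger)$. The vectors
$(c_\beta,-s_\beta)$ and $(s_\beta,c_\beta)$ are orthonormal, so
$|n^\dagger t|^2=f-|\omega|^2$. Taking the expectation value in $t$,
\be
\Delta\ge(m_2^2-m^2)\left(1-f+|\omega|^2\right)
\ge(m_2^2-m^2)\frac{|\omega|^2}{f}\ge(m_2^2-m^2)\frac{r^2}{D}.
\ee
The second step uses $|\omega|^2\le f$, and the third uses (\ref{eq:exact}).
Since $\Delta D+m^2r^2=(\Delta+mr)^2$ and $\Delta+mr=(D+\Delta)/2>0$, it
follows that
\be
m_2|r|\le\Delta+mr .
\label{eq:m2}
\ee
Substituting $r=(D-\Delta)/2m$ gives $m_2|1-q|\le m(1+q)$, which is
(\ref{eq:gap}).

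The coefficient in the lower bound cannot be increased for any $m$ or
$\tan\beta$. Take $\mu>0$ and $M_1=M_2=M\to+\infty$. Second-order perturbation
theory gives $m=\mu-(1+s)m_Z^2/2M$ and $m_2=\mu+(1-s)m_Z^2/2M$, with $\phi=0$.
Both $q$ and $(m_2-m)/(m_2+m)$ then equal $m_Z^2/(2M\mu)$, up to terms of order
$M^{-2}$.

Away from $\tan\beta=1$, a neutralino with a sizeable higgsino component can
therefore evade SD searches only if it is nearly degenerate with $\tz_2$. For
example, $f\ge1/2$ and $m_2\ge1.1m$ imply
$\sigma_{\rm SD}^n\ge1.7\times10^{-5}\cos^22\beta$~pb at any mass.

\subsection{Restrictions on the gaugino masses}
\label{sec:gaugino}

By (\ref{eq:exact}), both couplings are proportional to $|\zeta|^2$, in which
the bino and wino components can cancel. The following two inequalities limit
this cancellation. Define
\be
a=m-|\mu|s,\qquad
\kappa=\frac{m^2-|\mu|^2s^2}{\Delta}=\frac{m^2c^2}{\Delta}-s^2 .
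\ee
{\it If $a>0$, then $|M_1|,|M_2|>m$, and}
\begin{gather}
\frac{e_1^2}{d_1}+\frac{e_2^2}{d_2}\le\frac1\kappa ,\label{eq:trace}\\
\frac{e_i^2}{|M_i|-m}\le\frac{\Delta}{a}+\frac{m_Z^2}{2m}\qquad(i=1,2).
\label{eq:top}
\end{gather}

For the first, consider $x=(y_1,y_2,\tau s_\beta,\tau c_\beta)$ with complex
$y_i$ and $\tau$, and put $z=e_1y_1+e_2y_2$. Then
\be
0\le x^\dagger Qx=\sum_id_i|y_i|^2+|z|^2+\Delta|\tau|^2+2c\re(z^*\mu\tau).
\ee
Minimizing over $\tau$, and using $c^2|\mu|^2/\Delta-1=\kappa$, we find
$\sum_id_i|y_i|^2\ge\kappa|z|^2$ for all $y_i$. Since $\kappa>0$, keeping one
$y_i$ at a time gives $d_i\ge\kappa e_i^2>0$. The choice $y_i=e_i/d_i$ then
gives (\ref{eq:trace}).\footnote{This step does not use $f>0$. It shows that
$f>0$ is automatic when $a>0$, since $f=0$ in (\ref{eq:grow}) would force some
$d_i$ to vanish.}

For the second, regard the complex plane as a real two-dimensional space with
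inner product $\re(x^*y)$. A map $x\mapsto Ax+Bx^*$ with real $A$ is symmetric
and has eigenvalues $A\pm|B|$. Introduce the maps
\be
K_0x=\frac{mx+\mu s\,x^*}{\Delta},\qquad
K_ix=\frac{e_i^2}{d_i}\,(mx+M_i^*x^*).
\ee
The eigenvalues of $K_0$ are $(m\pm|\mu|s)/\Delta>0$. Those of $K_i$ are
$e_i^2/(|M_i|-m)$ and $-e_i^2/(|M_i|+m)$. Eq.~(\ref{eq:omega}) says that
$\omega^*=-K_0\zeta\ne0$. Solving (\ref{eq:grow}) together with its conjugate
gives $e_in_i=-K_i\omega^*$. Hence the symmetric map
\be
L=K_0^{-1}-K_1-K_2
\ee
annihilates $\omega^*$. Its other eigenvalue equals its trace,
$2m(1/\kappa-\sum_ie_i^2/d_i)$, which is non-negative by (\ref{eq:trace}).
Therefore $L\ge0$, that is, $K_i\le K_0^{-1}-K_j$ for $j\ne i$. Comparing
largest eigenvalues, and using $e_j^2/(|M_j|+m)\le m_Z^2/2m$, proves
(\ref{eq:top}).

\subsection{Mixed higgsino dark matter: fixed composition}

We come now to our main result. Fix $m$, $\tan\beta$ and $0<f<1$, and put
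$\gamma^2=\eps^2(1-f)/f$. Let $\Delta_{\rm I}$ and $\Delta_{\rm II}$ be the
larger roots of
\begin{align}
\left(\Delta_{\rm I}+\tfrac12m_Z^2\right)^2+s\gamma^2\Delta_{\rm I}
&=2(1-s)m^2\gamma^2,\label{eq:I}\\
\Delta_{\rm II}^2+\left[\tfrac12(1+s)m_Z^2+s^2\gamma^2\right]\Delta_{\rm II}
&=c^2m^2\gamma^2 ,\label{eq:II}
\end{align}
and define
\be
\Delta_*=\max(\Delta_{\rm I},\Delta_{\rm II})>0,\qquad
q_*=\frac{m_Z}{m}\sqrt{\frac{1-f}{2(1-s)f}} .
\ee
Then, for all complex $M_1$, $M_2$ and $\mu$ that give this $m$ and $f$,
\be
\boxed{\ X\ge\frac{c\,f\Delta_*}{(1+s)(2m^2+\Delta_*)},\qquad\quad
S\ge\frac{f\Delta_*}{m}\,(1-q_*)\quad{\rm if}\ \ q_*<1 .\ }
\label{eq:floors}
\ee

The main step is to show that $\Delta\ge\Delta_*$. The left-hand sides of
(\ref{eq:I}) and (\ref{eq:II}) are increasing for positive argument. It is
therefore enough to show that, evaluated at $\Delta$, they are at least as
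large as the right-hand sides. We use
\be
2ma\ge2(1-s)m^2-s\Delta,\qquad \kappa\Delta=c^2m^2-s^2\Delta .
\label{eq:aux}
\ee
If $a\le0$, these give $s\Delta\ge2(1-s)m^2$ and $s^2\Delta\ge c^2m^2$, and
both claims follow at once.

Suppose then that $a>0$. The two sum rules and (\ref{eq:cs}) imply
\be
(1-f)\min_id_i\le m_Z^2|\omega|^2+mS\le
f\left[\Delta+\tfrac12(1+s)m_Z^2\right].
\label{eq:key}
\ee
Inserting $d_i\ge\kappa\eps^2$, multiplying by $\Delta/f$, and using
(\ref{eq:aux}), we obtain $\Delta\ge\Delta_{\rm II}$. Next, (\ref{eq:top}) and
$a\le(1-s)m$ give
\be
d_i\ge2m(|M_i|-m)\ge\frac{2ma\,\eps^2}{\Delta+\frac12(1-s)m_Z^2}.
\ee
Inserting this in (\ref{eq:key}),
\be
2ma\gamma^2\le\left[\Delta+\tfrac12(1+s)m_Z^2\right]
\left[\Delta+\tfrac12(1-s)m_Z^2\right]\le\left(\Delta+\tfrac12m_Z^2\right)^2 .
\ee
With (\ref{eq:aux}), this gives $\Delta\ge\Delta_{\rm I}$.

The bound on $X$ now follows from $X=cf\Delta/D$ and (\ref{eq:D}), because
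$\Delta/(2m^2+\Delta)$ increases with $\Delta$. For $S$,
Eqs.~(\ref{eq:exact})--(\ref{eq:cs}) give $q^2=|\zeta|^2/(fD)\le q_*^2$, and we
apply (\ref{eq:q}). This completes the proof of (\ref{eq:floors}).

Both bounds strengthen as $\tan\beta$ increases, since $\Delta_*$ and $c/(1+s)$
increase while $q_*$ decreases. Some values are listed in
Table~\ref{tab:floors}.

\begin{table}[t]
\centering
\begin{tabular}{cc|ccc|ccc}
\hline
&&\multicolumn{3}{c|}{$\sigma_{\rm SI}$ ($10^{-9}$ pb)}&
\multicolumn{3}{c}{$\sigma^n_{\rm SD}$ ($10^{-6}$ pb)}\\
$m$ (GeV)&$\tan\beta$&$f=0.1$&$0.5$&$0.9$&$f=0.1$&$0.5$&$0.9$\\
\hline
500&$\ge10$&0.74&3.8&0.72&3.7&10&1.7\\
1000&$\ge10$&1.5&5.4&1.5&1.1&3.2&0.85\\
500&$\ge2$&0.007&0.43&0.10&0.12&0.29&0.044\\
1000&$\ge2$&0.16&0.92&0.23&0.042&0.11&0.022\\
\hline
\end{tabular}
\caption{Lower bounds on the tree-level cross sections from
Eq.~(\ref{eq:floors}), valid for all gaugino masses and phases.}
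\label{tab:floors}
\end{table}

As $m\to\infty$ at fixed $f$ and $\tan\beta$, we have $q_*\to0$ and
$\Delta_*/m\to\gamma\sqrt{2(1-s)}$. The bound on $S$ thus tends to
$\eps\sqrt{2(1-s)f(1-f)}$.

This limit is attained. Decouple the wino, take $M_1>0>\mu$, and let $|\mu|$
grow at fixed $M_1-|\mu|$. The bino mixes with the higgsino of eigenvalue
$+|\mu|$ through an entry of size $\eps\sqrt{(1-s)/2}$. The other higgsino has
mass $|\mu|+O(m_Z^2/|\mu|)$. The lower mixed state stays a finite distance below
$|\mu|$, so it is $\tz_1$, and varying $M_1-|\mu|$ gives it any $f$ in $(0,1)$.
For this state $|\zeta|^2=\eps^2(1-f)$ and $\cos\phi=-1$. Hence
$\Delta^2=\gamma^2D$ with $D/m^2\to2(1-s)$, and (\ref{eq:q}) reproduces the
limit. The smallest cross section over all $M_1$, $M_2$ and $\mu$ with given
$m$, $f$ and $\tan\beta$ therefore satisfies
\be
\boxed{\ \lim_{m\to\infty}\sigma_{\rm SI}^{\rm min}
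=\frac{2f_N^2m_N^4\eps^2}{\pi v^4m_h^4}\,(1-s)f(1-f)
\simeq3.7\times10^{-8}\ {\rm pb}\times(1-\sin2\beta)f(1-f).\ }
\label{eq:asym}
\ee
No phase and no bino-wino cancellation can lower the plateau below that of a
real bino-higgsino mixture with $\mu M_1<0$.

For a decoupled wino there is also an upper bound,
$S^2\le4|\zeta|^2|\omega|^2\le2(1+s)\eps^2f(1-f)$. At $\tan\beta=10$ and
$f=1/2$, the plateau then lies between $0.74\times10^{-8}$ and
$1.1\times10^{-8}$~pb. This accounts for the order of magnitude found in
Ref.~\cite{bmpt}.

The SD bound behaves at large $m$ as $X^2\ge(1-s)^2\eps^2f(1-f)/[2(1+s)m^2]$.
The construction above with $\mu>0$ gives a value larger by $(1+s)/(1-s)$. At
$\tan\beta=10$, our asymptotic bound on $\sigma_{\rm SD}$ is therefore within a
factor 1.5 of the best possible one.

\subsection{Higgsino-gaugino co-annihilation}

The relic density can also be adjusted by co-annihilation~\cite{gs} between
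higgsinos and a gaugino, with rather little mixing. This typically needs mass
splittings below about 10\%~\cite{bpp}. We therefore drop any assumption on $f$
and suppose only that, for some $w>0$,
\be
|\mu|^2\le(1+w)m^2,\qquad \min_i|M_i|^2\le(1+w)m^2,\qquad
p_0\equiv1-(1+w)s^2>0 .
\label{eq:hyp}
\ee
The other gaugino mass and all phases are free. Then
\be
\boxed{\ S\ge\frac{p_0\,m}{w\,m^2/\eps^2+p_0/w+1+1/s_W^2},\qquad\quad
X\ge\frac{cS}{4m}.\ }
\label{eq:window}
\ee

To see this, let $p=1-|\mu|^2s^2/m^2$. Since $p\ge p_0>0$, we have $a>0$, and
Sec.~\ref{sec:gaugino} applies. Also $a\le r<2m$, so $S>0$, and $X=cS/2r$ gives
the second inequality. From (\ref{eq:exact}) and the eigenvalues of $K_0$,
\be
|\zeta|^2\le\frac{S\Delta}{2a},\qquad
|\omega|^2=|K_0\zeta|^2\le\frac{m+|\mu|s}{\Delta}\re(\zeta^*K_0\zeta)
=\frac{\kappa S}{2a}.
\ee
With $d_i\ge\kappa\eps^2$, the sum rules (\ref{eq:sumH}) and (\ref{eq:sumG})
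become
\be
f\le S\left(\frac m\Delta+\frac1{2a}\right),\qquad
1-f\le S\left(\frac{m}{\kappa\eps^2}+\frac{1}{2as_W^2}\right).
\ee
Adding them eliminates $f$. Since $1/(2a)\le1/(pm)$,
\be
\frac1S\le\frac m\Delta+\frac m{\kappa\eps^2}+\frac{1+1/s_W^2}{pm}.
\label{eq:invS}
\ee
Both $\Delta$ and $\kappa\eps^2$ are at most $wm^2$, and their product is
$pm^2\eps^2$. For $0<A,B\le C$ one has $A+B\le C+AB/C$. The first two terms of
(\ref{eq:invS}) therefore sum to at most $wm/(p\eps^2)+1/(wm)$. Replacing $p$
by $p_0$ gives (\ref{eq:window}).

A 10\% window corresponds to $w=0.21$. For $\tan\beta\ge10$ we find
$\sigma_{\rm SI}\ge1.5\times10^{-9}$~pb at $m=500$~GeV, and
\be
\sigma_{\rm SI}\ge6\times10^{-10}\ {\rm pb}\qquad
{\rm for}\quad200\ {\rm GeV}\le m\le1\ {\rm TeV}.
\ee
This is at least twenty times the limit (\ref{eq:lz}). For $\tan\beta\ge2$ the
bound is $1.0\times10^{-10}$~pb at 500~GeV and $3.6\times10^{-11}$~pb at 1~TeV.
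The last value only marginally exceeds the limit. Ref.~\cite{bmpt} found that
sfermion and bino-wino co-annihilation can give very small rates.
Higgsino-gaugino co-annihilation, in contrast, has a target of its own.

\subsection{Comparison with the LZ limit}

Eq.~(\ref{eq:lz}) requires $|S|<S_{\rm max}=1.8\,(m/1~{\rm TeV})^{1/2}$~GeV.
Comparison with (\ref{eq:floors}) excludes the intervals $f_-\le f\le f_+$ shown
in Table~\ref{tab:lz}.\footnote{Only a few values of $f$ need to be checked.
Multiplying (\ref{eq:I}) by $f^2$ shows that, for $W>0$, the condition
$f\Delta_{\rm I}\ge W$ is the non-negativity of a concave quadratic in $f$. It
therefore holds on an interval if it holds at the endpoints. The same is true
of $f\Delta_{\rm II}$, and $1-q_*$ increases with $f$. We use $\Delta_{\rm I}$
on $[f_-,0.5]$, and $\Delta_{\rm II}$ on $[0.5,0.9]$ and $[0.9,f_+]$.}

On the surviving higgsino branch $f>f_+$, Eq.~(\ref{eq:q}) gives
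\be
\Delta\le\frac{mS_{\rm max}}{f_+\,[1-q_*(f_+)]} .
\ee
In every row of the table this makes $a$ positive. Eq.~(\ref{eq:trace}) then
gives $|M_i|^2\ge m^2+\kappa e_i^2$, and (\ref{eq:m2}) gives
$m_2-m\le\Delta/a$. The results are in the last three columns. They extend the
higgsino purity constraints of Ref.~\cite{martin} to every ratio $M_2/M_1$ and
to all phases. A particular model line can of course be more tightly
constrained.

\begin{table}[t]
\centering
\begin{tabular}{cc|c|ccc}
\hline
$m$ (GeV)&$\tan\beta$&excluded $f$&$|M_1|$ (TeV)&$|M_2|$ (TeV)&$m_2-m$ (GeV)\\
\hline
500&$\ge10$&0.03 -- 0.99&$>0.97$&$>1.6$&$<1.7$\\
1000&$\ge10$&0.012 -- 0.993&$>1.4$&$>2.0$&$<2.3$\\
500&$\ge2$&0.12 -- 0.96&$>0.70$&$>1.0$&$<7.1$\\
1000&$\ge2$&0.05 -- 0.97&$>1.16$&$>1.48$&$<9.6$\\
\hline
\end{tabular}
\caption{Tree-level consequences of the SI limit (\ref{eq:lz}) for arbitrary
gaugino masses and phases. The last three columns apply to the higgsino-like
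branch above the excluded interval.}
\label{tab:lz}
\end{table}

An SD limit $X\le X_{\rm max}$ allows us to replace $q_*$ by $X_{\rm max}/(cf)$
whenever the latter is smaller. Ref.~\cite{rsw} quotes $X_{\rm max}\simeq0.012$
near 500~GeV from the data of Ref.~\cite{lzhigh}. This lowers $f_-$ in the
third row from 0.12 to 0.04.

\subsection{Heavy Higgs exchange, mixed wino dark matter and loops}
\label{sec:other}

The heavy scalar $H$ can cancel the $h$ amplitude~\cite{hw}, but its coupling
to $\tz_1$ is controlled by $X$. In the alignment limit of a $CP$-conserving
Higgs sector, $H$ acts as a shift of $\beta$. From (\ref{eq:hsol}),
\be
\frac{\partial m}{\partial\beta}
=-2\re\left[\zeta(s_\beta n_d+c_\beta n_u)\right]=2|\mu|X\cos\phi .
\ee
In (\ref{eq:si}), $S$ is then replaced by
\be
S_{\rm eff}=S+2\theta|\mu|X\cos\phi,\qquad
\theta=\frac{m_h^2}{m_H^2}\,\frac{F_d\tan\beta-F_u\cot\beta}{f_N},
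\ee
where $F_u$ and $F_d$ are the up- and down-type quark contributions to $f_N$.
Using (\ref{eq:q}), $|\mu|\le m+\Delta/2m$ and $\Delta\ge\Delta_*$, we obtain
\be
S_{\rm eff}\ge\frac{\Delta_*}{m}\left[f-\left(\frac1c+|\theta|\right)
X_{\rm max}\right]-2|\theta|mX_{\rm max},
\ee
provided that the square bracket is positive. For $m=500$~GeV,
$X_{\rm max}=0.012$ and $|\theta|\le0.1$, the last term is at most 1.2~GeV. By
comparison, $f\Delta_*/m\simeq23$~GeV at $f=1/2$ and $\tan\beta=10$. Our bounds
on $X$ do not depend on $\theta$.

Ref.~\cite{bmpt} also found large rates in one model of mixed bino-wino dark
matter. Our bounds apply to such a state through its higgsino fraction. There
can be no general bound in terms of the wino fraction alone. For $M_1=M_2$ the
photino is an exact eigenstate with wino fraction $s_W^2$ and $S=X=0$, and it
can be the lightest neutralino~\cite{chpr,hksw}. Likewise, the loss of our
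bounds as $\tan\beta\to1$ reflects the known double blind spot
there~\cite{chpr}.

Finally, we have not bounded radiative corrections. The loop-induced SI cross
section is about $2\times10^{-11}$~pb for a pure wino, and much smaller for a
pure higgsino~\cite{hin}. The wino value corresponds to $|S|\simeq1.5$~GeV. We
therefore expect only moderate corrections to bounds near $10^{-9}$~pb, for
which $S\simeq10$~GeV. Loops can compete with much smaller tree
amplitudes~\cite{hlmw,bcdpp}. They can thus change the smallest entries of
Table~\ref{tab:floors} and shift the limits in Table~\ref{tab:lz}, which also
carry the usual hadronic and halo uncertainties.

\section{Conclusions}

The target cross section for a well-tempered neutralino was originally inferred
from scans of particular models. We have replaced it by lower bounds that hold
at tree level, with heavy squarks, for all complex $M_1$, $M_2$ and $\mu$. They
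follow from the requirement that $\tz_1$ be the lightest neutralino, which
limits how far its bino and wino components can cancel.

With decoupled extra Higgs bosons, the smallest SI cross section of a heavy
neutralino with higgsino fraction $f$ tends to
$3.7\times10^{-8}(1-\sin2\beta)f(1-f)$~pb. Eq.~(\ref{eq:floors}) gives bounds at
finite mass, and Eq.~(\ref{eq:window}) covers higgsino-gaugino
co-annihilation. For any Higgs boson masses, the SD coupling is at least
$f|\cos2\beta|(m_2-m)/(m_2+m)$, and the coefficient in this inequality is the
best possible.

We have not computed relic densities. In any given model, such a calculation
fixes $f$ and the spectrum, and our inequalities then supply the target. For
$\tan\beta\ge10$ and the masses considered here, the SI bounds for a
substantially mixed neutralino lie well above the LZ limit. With heavy scalars,
no choice of gaugino masses or phases removes this conflict at tree level.

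\end{document}
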